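\documentclass[12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Knotted solid tori and ambient Lipschitz equivalence]{Knotted solid tori and ambient Lipschitz equivalence of surface germs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Birbrair and Gabrielov: the ambient topological type of any semialgebraic surface germ in $\R^4$ is realized by infinitely many surface germs which have the same outer Lipschitz geometry and topologically equivalent tangent cones, but belong to distinct ambient Lipschitz classes. One formula defines these germs, whatever the link is. They are distinguished by the group of a torus knot, which appears after rescaling.
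\end{abstract}

\maketitle

\section{Introduction}

A germ of a semialgebraic set can be classified as an abstract metric space, or together with its position in the ambient space. Two germs are outer bi-Lipschitz equivalent if some homeomorphism between them is bi-Lipschitz for the Euclidean distance. They are ambient topologically equivalent if a germ of a homeomorphism of the ambient space takes one to the other, and ambient Lipschitz equivalent if this homeomorphism can be chosen bi-Lipschitz. The last relation implies the first two. It also implies ambient equivalence of the tangent cones (see Sampaio \cite{S}). Birbrair and Gabrielov \cite[Theorem 4.1]{BG} showed that, for surfaces in $\R^4$, these three necessary conditions are far from sufficient: within any ambient topological type, infinitely many ambient Lipschitz classes agree in all three respects. The purpose of this paper is to give a simpler proof of their theorem.

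The proof in \cite{BG} inserts a twisted ``bridge'' into the surface and detects the twisting by a surgery on the bridge. One has to know that an ambient bi-Lipschitz map can be corrected so as to respect the bridge and the surgery, and unknots, knots and segments in the link are treated separately. Birbrair, Brandenbursky and Gabrielov \cite[Section 3]{BBG} worked out the invariance of the surgery for semialgebraic maps, using a theorem of Valette \cite{V}. Their Universality Theorem \cite[Theorem 3.1]{BBG} needs no surgery, but it concerns unknotted links and distinguishes the germs by their tangent cones. Birbrair, Denkowski, Medeiros and Sampaio \cite{BDMS} obtained infinitely many classes of normally embedded H\"older triangles by hiding a ``microknot'' in a horn, where the tangent cone does not see it.

The proof below uses no bridges, no surgery and no division into cases. We put the whole link in a ball, and stretch the ball along a knotted solid torus so that its two ends approach each other. The embedded topology of the link does not change, since the link stays in a ball. In the limit, however, the link becomes the core of the solid torus. Placed in a horn, this family of curves sweeps out a surface germ. The outer metric of the germ does not depend on how the solid torus is knotted, while an ambient bi-Lipschitz map must preserve the knot group.

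Placing a knot in a horn is the ``hornification'' of \cite{BBG} and \cite{BDMS}, and our solid torus plays the part of the knotted band of \cite{BBG}. The rescaling argument is that of Sampaio \cite{S}, with a moving center; we give it in full. The simplification comes from combining these ideas with the stretching of the entire link. Only textbook results are used without proof: the local conic structure theorem, the disc and isotopy extension theorems, the Arzel\`a--Ascoli theorem, and the groups of torus knots.

Throughout, a surface germ is a two-dimensional germ at the origin of a semialgebraic set containing the origin. Ambient homeomorphisms fix the origin, and need not be semialgebraic or preserve orientation.

\section{Examples in $\R^3$}

We identify $\R^3$ with $\R\times\C$. Let $B\subset\R^3$ be the closed unit ball, and $U\subset\R^3$ the open ball of radius $4$, both centered at the origin. Let
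$$V=\{(u,w)\in\C^2:\ |u|=1,\ |w|\le 1\}$$
be the solid torus, oriented by the coordinates $(\arg u,\operatorname{Re}w,\operatorname{Im}w)$.

\medskip
\noindent{\bf Example 1.} For an integer $n\ge1$, define $\tau_n:V\to U$ by
$$\tau_n(u,w)=\big(\operatorname{Re}\zeta,\ (2+\operatorname{Im}\zeta)\,u^2\big),\qquad\text{where } \zeta=u^{2n+1}+\frac w2 .$$
Since $|\zeta|\le 3/2$, the point $\tau_n(u,w)$ determines $u^2$ and $\zeta$. Two points $(u,w)$ and $(-u,w')$ cannot give the same $\zeta$, as this would force $|w-w'|=4$. Hence $\tau_n$ is injective. In the cylindrical coordinates $(\varphi,x,\rho)$ of the point $(x,\rho e^{i\varphi})$, the map reads $\varphi=2\arg u$, $x+i\rho=\zeta+2i$, and has Jacobian $1/2$. Thus $\tau_n$ is an orientation preserving smooth embedding.

The core $K_n=\tau_n(\{w=0\})$ is the torus knot of type $(2,2n+1)$. The quotient of $\pi_1(\R^3\setminus K_n)$ by its center is the free product $\Z_2*\Z_{2n+1}$ (see \cite[Example 1.24]{Ha}), whose abelianization has order $4n+2$. Therefore
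\begin{equation}\label{groups}
\pi_1(\R^3\setminus K_n)\not\cong\pi_1(\R^3\setminus K_m)\quad\text{for } n\ne m .
\end{equation}

\medskip
\noindent{\bf Example 2.} For $0<t\le1$, define $j_t:B\to V$ by
$$j_t(x,w)=\Big(\frac{t+ix}{t-ix},\ tw\Big).$$
The argument of the first coordinate is $2\arctan(x/t)$, so $j_t$ is an orientation preserving smooth embedding.

Let $L\subset B$ be any one-dimensional semialgebraic set whose projection to the $x$-axis contains an interval $[-\delta,\delta]$ with $\delta>0$. On $j_t(L)$ we have $|w|\le t$, while $\arg u$ takes all values between $-2\arctan(\delta/t)$ and $2\arctan(\delta/t)$. These bounds tend to $-\pi$ and $\pi$ as $t\to0$, so $j_t(L)$ tends to the circle $\{w=0\}$ in the Hausdorff metric. Consequently, in the same metric,
\begin{equation}\label{limit}
L_{n,t}:=\tau_n(j_t(L))\longrightarrow K_n\quad\text{as } t\to0 .
\end{equation}

\section{Examples in $\R^4$}

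We write $\R^4=\R^3\times\R$ and call the last coordinate the height.

\medskip
\noindent{\bf Example 3.} Fix a set $L$ as in Example 2. For $n\ge1$, let
\begin{equation}\label{X}
X_n=\{0\}\cup\big\{(t^2q,\,t):\ 0<t\le1,\ q\in L_{n,t}\big\}.
\end{equation}
The set $X_n\setminus\{0\}$ is the image of $L\times(0,1]$ under an injective rational map. Hence $X_n$ defines a semialgebraic surface germ, which is closed if $L$ is closed.

\begin{theorem}\label{thm:metric}
For $n\neq m$, the germs $(X_n,0)$ and $(X_m,0)$ are outer bi-Lipschitz equivalent, and are not ambient Lipschitz equivalent.
\end{theorem}

\begin{proof}
The map $\phi=\tau_m\circ\tau_n^{-1}$ is smooth on the compact solid torus $\tau_n(V)$, so it is Lipschitz for the Euclidean distance, with some constant $M$. It takes $L_{n,t}$ onto $L_{m,t}$. Thus $\Phi(t^2q,t)=(t^2\phi(q),t)$ is a bijection from $X_n$ to $X_m$. Let $a=(t^2q,t)$ and $b=(s^2q',s)$ be points of $X_n$. We have
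$$t^2q-s^2q'=t^2(q-q')+(t^2-s^2)q',$$
and the last term has norm at most $8|t-s|\le 8|a-b|$. Hence $t^2|q-q'|\le9|a-b|$. The same identity for $\phi(q)$ and $\phi(q')$ gives
$$|\Phi(a)-\Phi(b)|\le Mt^2|q-q'|+9|t-s|\le 9(M+1)|a-b| .$$
Exchanging $n$ and $m$, we see that $\Phi$ is bi-Lipschitz.

To prove the second assertion, we look at $X_n$ at the scale $t^2$ around the point $(0,t)$. Let $\sigma_t(v)=(0,t)+t^2v$ for $v\in\R^4$. For $r$ in a bounded interval and $t$ small, the section of $\sigma_t^{-1}(X_n)$ at height $r$ is
$$(1+tr)^2\,L_{n,\,t+t^2r}.$$
By (\ref{limit}), it tends to $K_n$ as $t\to0$, uniformly on that interval. So, for any sequence of positive numbers $t_k\to0$,
\begin{equation}\label{cylinder}
K_n\times\R=\big\{\lim v_k:\ v_k\in\sigma_{t_k}^{-1}(X_n),\ (v_k)\text{ converges}\big\}.
\end{equation}
The same holds with $m$ in place of $n$.

Suppose that a germ $h:(\R^4,0)\to(\R^4,0)$ of a $C$-bi-Lipschitz homeomorphism takes $X_n$ to $X_m$. Choose points $a_k\to0$ in $X_n\setminus\{0\}$, and let $t_k$ and $s_k$ be the heights of $a_k$ and $h(a_k)$. A point of $X_n$ or $X_m$ at height $t$ has norm between $t$ and $5t$, so both $t_k/s_k$ and $s_k/t_k$ are at most $5C$. Therefore the maps
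$$h_k=\sigma_{s_k}^{-1}\circ h\circ\sigma_{t_k}$$
and their inverses are $25C^3$-Lipschitz. Both are defined on any given ball when $k$ is large. Moreover, the point $\sigma_{t_k}^{-1}(a_k)$ and its image under $h_k$ lie in the bounded set $U\times\{0\}$.

By the Arzel\`a--Ascoli theorem, along a subsequence $h_k$ and $h_k^{-1}$ converge uniformly on compact sets. The limits are mutually inverse homeomorphisms $g$ and $g^{-1}$ of $\R^4$. If $v_k\in\sigma_{t_k}^{-1}(X_n)$ and $v_k\to v$, then $h_k(v_k)\in\sigma_{s_k}^{-1}(X_m)$ for large $k$, and $h_k(v_k)\to g(v)$. By (\ref{cylinder}), this gives $g(K_n\times\R)\subset K_m\times\R$. The same argument for $g^{-1}$ gives equality. Hence $g$ restricts to a homeomorphism
$$(\R^3\setminus K_n)\times\R\longrightarrow(\R^3\setminus K_m)\times\R ,$$
which contradicts (\ref{groups}).
\end{proof}

\begin{remark}\label{rem:cone}
Each $X_n$ lies in the horn $\{(p,t):t\ge0,\ |p|\le4t^2\}$, so its tangent cone at the origin is the ray $\{0\}\times[0,\infty)$. The possibility of examples with such a tangent cone was pointed out in \cite[Remark 3.3]{BG} and in the introduction to \cite{BG2}.
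\end{remark}

\section{Main result}

\begin{theorem}[Birbrair--Gabrielov]\label{thm:main}
Let $(S,0)\subset\R^4$ be a semialgebraic surface germ. There is a sequence of semialgebraic surface germs $(X_n,0)\subset\R^4$, $n\ge1$, with the following properties:

\smallskip
$1)$ Each $(X_n,0)$ is ambient topologically equivalent to $(S,0)$;

\smallskip
$2)$ Any two of the germs $(X_n,0)$ are outer bi-Lipschitz equivalent;

\smallskip
$3)$ Their tangent cones at the origin coincide, and in particular are ambient topologically equivalent;

\smallskip
$4)$ No two of them are ambient Lipschitz equivalent.
\end{theorem}

\begin{proof}
For $L\subset\R^3$, let $C(L)=\{(tp,t):p\in L,\ t\ge0\}$.

\medskip
{\bf Step 1.} We show that $S$ is ambient topologically equivalent to $C(L)$ for some $L$ as in Example 2.

By the local conic structure theorem \cite[Theorem 9.3.6]{BCR}, the germ $S$ is ambient topologically equivalent to the straight cone over its link, a one-dimensional semialgebraic subset of the unit sphere. The link is not dense, so after a rotation its closure misses the point $(0,-1)$. A homothety in the stereographic projection from that point moves the link into a small cap around $(0,1)$. Extending this homeomorphism of the sphere radially, we take the cone to $C(L)$, where $L\subset\R^3$ is bounded, semialgebraic and one-dimensional.

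Every affine transformation of $\R^3\times\{1\}$ extends to a linear transformation of $\R^4$. Since $L$ contains an arc, we may therefore assume that $L\subset B$ and that $x$ takes both signs on this arc. Then $L$ is as in Example 2. We define $X_n$ by (\ref{X}).

\medskip
{\bf Step 2.} We show that $X_n$ is ambient topologically equivalent to $C(L)$.

We use two standard facts. By the disc theorem, an orientation preserving smooth embedding $B\to U$ extends to a compactly supported diffeomorphism of $U$. By the isotopy extension theorem, a smooth isotopy of a smoothly embedded closed ball in $U$ extends to a compactly supported smooth isotopy of $U$ starting at the identity (see \cite[Chapter 8, Theorems 3.1 and 1.3]{Hi}).

The maps $f_t(p)=t\,\tau_n(j_t(p))$, $0<t\le1$, form a smooth family of orientation preserving embeddings $B\to U$. Apply the first fact to $f_1$, and then the second one successively on the intervals $[\frac12,1]$, $[\frac13,\frac12],\dots$. We obtain homeomorphisms $F_t$ of $\R^3$, $0<t\le1$, equal to $f_t$ on $B$ and to the identity outside $U$, such that $F_t(p)$ and $F_t^{-1}(p)$ are continuous in $(p,t)$. Put
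$$H(p,t)=\begin{cases}\big(tF_t(p/t),\,t\big)&\text{if } 0<t<1,\\ (p,t)&\text{if } t\le0.\end{cases}$$
The inverse of $H$ is given by the same formula with $F_t^{-1}$. Both maps move a point at height $t$ by at most $8|t|$, so they are continuous also along $\{t=0\}$. Thus $H$ is a homeomorphism of $\{t<1\}$ fixing the origin. For $p\in L$ and $0<t<1$ we have
$$H(tp,t)=\big(t^2\tau_n(j_t(p)),\,t\big),$$
so $H$ takes the germ of $C(L)$ to the germ of $X_n$.

\medskip
Steps 1 and 2 prove property 1. Properties 2 and 4 are Theorem \ref{thm:metric}, and property 3 is Remark \ref{rem:cone}.
\end{proof}

\begin{remark}
The argument needs only that the link of $S$ contains an arc and is not dense in the sphere. Hence Theorem \ref{thm:main} holds, with the same proof, when $S$ and the $X_n$ are three-dimensional semialgebraic germs in $\R^4$.
\end{remark}

\end{document}
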